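\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{blemma}{Lemma}
\renewcommand{\theblemma}{B.\arabic{blemma}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Samp}{\mathcal{S}}

\title{How Much Does Spreading Help?\\
Sharp Variance Rates for the Local Pivotal Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local pivotal method is a standard way to draw a probability sample that is well spread over a map or a covariate space. The evidence for its precision has come mostly from simulation. How quickly does its variance fall with the sample size $n$, and could another design do better? We settle both questions for Lipschitz outcomes. We bound the variance of the Horvitz--Thompson estimator by an integral of covering numbers, for every finite population, metric and set of inclusion probabilities. Over populations with given covering numbers, no design and unbiased estimator can improve on this bound by more than a factor of eight. In the $d$-dimensional cube the worst-case variance has exact order $n^{-2}$ for $d=1$, $n^{-2}\log n$ for $d=2$, and $n^{-1-2/d}$ for $d\ge3$. The method is therefore rate-optimal in every dimension except two, where the best order is $n^{-2}$. The loss in the plane already occurs with uniformly scattered units, equal inclusion probabilities and a linear outcome. In that setting the usual nearest-neighbor variance estimator understates the variance by an unbounded factor.
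\end{abstract}

\section{Introduction}

Spatially balanced designs are now routine in environmental and forest surveys \citep{Stevens2004,Grafstrom2017}. Nearby units tend to resemble one another, so a sample that avoids taking neighbors should be more informative than a simple random sample. The local pivotal method of \citet{Grafstrom2012} is among the most widely used of these designs. It respects any prescribed inclusion probabilities and needs only a distance between units. In particular, the researcher draws no strata and chooses no ordering of the population.

This convenience has made the method hard to analyze. Which units interact depends on earlier random outcomes, and no usable formula for the joint inclusion probabilities is available. \citet{Grafstrom2012} control the sample counts in well-separated clusters. \citet{Grafstrom2013} explain why a well-spread sample should be nearly balanced on Lipschitz functions. Martingale arguments give consistency for some sequential sampling algorithms \citep{Chauvet2014}, and asymptotic normality when the pivotal method follows a fixed order \citep{Chauvet2015,Chauvet2021}. To our knowledge, however, the rate at which the variance of the local method decreases has not been determined.

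Much more is known about its competitors. Taking one point from each of $n$ compact strata of a planar region gives variance $O(n^{-2})$ for Lipschitz outcomes \citep{Barabesi2012}. Stratifying along a Hilbert curve gives $O(n^{-1-2/d})$ in $d\ge2$ dimensions \citep{He2016,Li2022}; see also \citet{Gerber2019}. Researchers who weigh such schemes against more elaborate spreading algorithms, as \citet{DiBiase2025} do, thus face a basic question. Does the local pivotal method achieve the rates of a well-chosen stratification?

We find that it does, with one exception. Over general metric spaces the method is minimax up to an absolute constant, and in Euclidean space it attains the optimal rate whenever $d\ne2$. In the plane it loses a factor of exactly $\log n$. Since the plane is where the method is most often used, we prove the loss for an ordinary random population and not only for a contrived one.

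The upper bound comes from strata that are introduced only in the analysis. The design never sees them, so we may use a different stratification at every scale. The lower bound comes from showing that fractional probability is left stranded at every scale, and must eventually be moved a long way. Both arguments have relatives in the study of stable matchings by \citet{Holroyd2009}, who bound the number of long edges by packing and force long edges by perturbing the point set.

Section~\ref{sec:setup} describes the design. Section~\ref{sec:upper} gives the variance bound and its optimality, and Section~\ref{sec:plane} treats the plane. Section~\ref{sec:discussion} draws out what the results mean for practice and what they leave open. Proofs are in the appendices.

\section{Pivotal Sampling as a Sequence of Duels}
\label{sec:setup}

Consider units $i=1,\ldots,N$ with locations $x_i$ in a metric space, where several units may share a location. Unit $i$ has a fixed outcome $y_i$ and an inclusion probability $\pi_i\in(0,1]$, and $n=\sum_i\pi_i$ is an integer. (Without a subscript, $\pi$ is the usual constant.) We estimate $\mu=N^{-1}\sum_i y_i$ from a sample $\Samp$ by the estimator of \citet{Horvitz1952},
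\[
\hat\mu=\frac1n\sum_{i\in\Samp}f_i,\qquad f_i=\frac{n}{N\pi_i}\,y_i .
\]
With equal probabilities, $f_i=y_i$ and $\hat\mu$ is the sample mean. We call the outcome \emph{$L$-Lipschitz} if $|f_i-f_j|\le L\dist(x_i,x_j)$ for all $i,j$. Throughout, $\Var$ is the variance over the design, with the population held fixed.

The pivotal method \citep{Deville1998} keeps a current value $p_i$ for each unit, starting from $p_i=\pi_i$. A unit is \emph{undecided} while $0<p_i<1$. At each step two undecided units, with values $a$ and $b$, hold a \emph{duel}. If $a+b\le1$, their values become
\[
(a+b,\,0)\text{ with probability }\frac{a}{a+b},\qquad (0,\,a+b)\text{ otherwise.}
\]
If $a+b>1$, they become
\[
(1,\,a+b-1)\text{ with probability }\frac{1-b}{2-a-b},\qquad (a+b-1,\,1)\text{ otherwise.}
\]
A duel preserves $a+b$ and the expectation of each value. It decides exactly one unit unless $a+b=1$, in which case it decides both and we call it a \emph{double decision}. When no undecided unit remains, $\Samp$ consists of the $n$ units with value one.

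Write $I_t$ for the unit that initiates duel $t$, and $J_t$ for its opponent. The design is \emph{local} if $J_t$ is always a nearest undecided neighbor of $I_t$. \citet{Grafstrom2012} proposed two local designs. In LPM2 the initiator is uniform among the undecided units. In LPM1 a pair drawn in this way duels only if each member is a nearest undecided neighbor of the other. Ties in distance are broken at random. Our upper bounds hold for every local design, however the initiator is chosen from the past.

Let $D_t=\dist(x_{I_t},x_{J_t})$ be the \emph{length} of duel $t$, and let $\Delta_t$ be the change in the initiator's value. The following martingale identity is standard; compare \citet{Chauvet2014}.

\begin{lemma}
\label{lem:identity}
Under any pivotal design,
\[
n^2\Var(\hat\mu)=\E\sum_t\Delta_t^2\,(f_{I_t}-f_{J_t})^2
\qquad\text{and}\qquad
\E\sum_t\Delta_t^2=\frac12\sum_i\pi_i(1-\pi_i)\le\frac n2 .
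\]
\end{lemma}

The proof is in Appendix A. All pivotal designs thus have the same expected total of squared transfers. They differ in how far those transfers travel.

\section{Bounding the Variance}
\label{sec:upper}

For a set $A$ of units, let $K(A,r)$ be the least number of strata of diameter at most $r$ into which $A$ can be divided. Write $K(r)$ when $A$ is the whole population. A unit can initiate a duel longer than $r$ only when it is the last undecided member of its stratum. From then on it has at most $1/4$ of variance left to contribute, however many duels it enters. This gives our main tool.

\begin{lemma}
\label{lem:long}
Under any local design, for every set $A$ and every $r>0$,
\[
\E\sum_t\Delta_t^2\,\one\{I_t\in A,\ D_t>r\}\le\frac{K(A,r)}4 .
\]
\end{lemma}

\subsection{Lipschitz outcomes}

\begin{theorem}
\label{thm:upper}
Suppose the population has diameter at most $R$ and the outcome is $L$-Lipschitz. Under any local design,
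\begin{equation}
\label{eq:upper}
\Var(\hat\mu)\le\frac{L^2}{2n^2}\int_0^R r\,\min\{K(r),2n\}\,dr .
\end{equation}
In particular, if $K(r)\le(R/r)^d$ for $0<r\le R$ and some real $d>0$, then
\begin{equation}
\label{eq:rates}
\Var(\hat\mu)\le\frac{L^2R^2}{2n^2}\times
\begin{cases}
1/(2-d), & d<2,\\
(1+\log 2n)/2, & d=2,\\
d\,(2n)^{1-2/d}/(2d-4), & d>2.
\end{cases}
\end{equation}
\end{theorem}

Appendix A has the proofs for this section. The bound does not involve $N$, and it places no restriction on how unequal the $\pi_i$ are. It also adapts to the geometry. If many covariates lie on a set of low dimension, that dimension sets the rate, and the researcher need not know it.

\subsection{Can another design do better?}

If the covering numbers are all we know about the population, the answer is no, up to a constant.

\begin{theorem}
\label{thm:minimax}
Let $\bar K:(0,1)\to\{2,3,\ldots\}$ be nonincreasing and let $n\ge1$. There is a population of $2n$ units with all $\pi_i=1/2$, diameter at most one, and $K(r)\le\bar K(r)$ on $(0,1)$, for which the following holds. For every design with these inclusion probabilities and every estimator $\tilde\mu$ that is unbiased on $1$-Lipschitz outcomes, some $1$-Lipschitz outcome has
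\[
\Var(\tilde\mu)\ge\frac1{16n^2}\int_0^1 r\,\min\{\bar K(r),2n\}\,dr .
\]
\end{theorem}

This is one eighth of the guarantee in \eqref{eq:upper}. The competing estimator may be nonlinear and may use the locations in any way.

\subsection{Domain proportions}

Many surveys estimate the share of units in a region, such as forested land. The outcome is then an indicator and is not Lipschitz. Lemma~\ref{lem:long} still applies, because only duels that cross the boundary matter.

\begin{proposition}
\label{prop:domain}
Let the units lie in $[0,1]^d$, $d\ge2$, with $\pi_i=n/N$ and $y_i=\one\{x_i\in\Omega\}$. Let $A_r$ be the set of units within distance $r$ of the boundary of $\Omega$, and put $r_0=n^{-1/d}$. Suppose that $|A_{r_0}|\le BNr_0$, and that $K(A_{2r},r)\le Br^{1-d}$ for $r_0\le r\le\sqrt d$. Then every local design has
\[
\Var(\hat\mu)\le\tfrac32\,B\,n^{-1-1/d}.
\]
\end{proposition}

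The conditions say that the boundary has dimension $d-1$ and that the units do not pile up along it. In the plane the rate is $n^{-3/2}$, as for one-per-stratum sampling \citep{Barabesi2012}, and no logarithm appears.

\section{The Exceptional Case of the Plane}
\label{sec:plane}

When $d=2$, every dyadic scale between $n^{-1/2}$ and $1$ contributes equally to \eqref{eq:upper}. Theorem~\ref{thm:minimax} shows that the resulting logarithm cannot be avoided in some metric spaces. In the Euclidean plane it can be avoided, as we show below. The local pivotal method nevertheless incurs it.

\subsection{The logarithm is real}

\begin{theorem}
\label{thm:plane}
There are absolute constants $c,C>0$ with the following property. Let the locations $X_1,\ldots,X_N$ be independent and uniform on $[0,1]^2$. Let $\pi_i=n/N\le1/2$, and let $y_i=a\cdot X_i$ for a unit vector $a$. Put $g=\gcd(n,N)$. If $n^2\ge CgN$, then under LPM2,
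\[
\frac{c}{n^2}\,\log\frac{n^2}{gN}\ \le\ \E\big[\Var(\hat\mu)\big]\ \le\ \frac{C\log n}{n^2},
\]
where the expectation is over the locations.
\end{theorem}

The two sides have the same order whenever $gN\le n^{2-\varepsilon}$ for a fixed $\varepsilon>0$. This includes coprime $n$ and $N$ with a sampling fraction bounded away from zero.

The proof, in Appendix B, runs as follows. Consider a square of side $\ell$ at a time when a large but bounded number of its units are still undecided. The probability that has crossed its boundary so far depends, with high probability, only on units near that boundary. It therefore cannot offset the random number of units near the center, and the total value in the square is typically not close to an integer. That total must end as an integer, so later duels have to move the excess out. Summed over squares, these duels add a constant to $n^2\Var(\hat\mu)$ at each scale.

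For LPM1 we prove the corresponding worst-case statement.

\begin{proposition}
\label{prop:lpm1}
There is an absolute $c>0$ such that, for all large $n$, some population on a square grid in $[0,1]^2$, with suitable inclusion probabilities summing to $n$ and with $f_i$ equal to one coordinate of $x_i$, has $\Var(\hat\mu)\ge cn^{-2}\log n$ under LPM1.
\end{proposition}

This and the remaining results of the section are proved in Appendix C.

\subsection{Comparison with the best design}

The Hilbert curve is a map $H$ from $[0,1]$ onto $[0,1]^2$ with $|H(s)-H(s')|^2\le20|s-s'|$ \citep[see][]{He2016}. Choose $s_i$ with $H(s_i)=x_i$, sort the units by $s_i$, and always let the first two undecided units duel. Pivotal sampling in a spatial order is due to earlier authors \citep[see][]{Chauvet2021}. The next bound is the without-replacement counterpart of the rate in \citet{Li2022}.

\begin{proposition}
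\label{prop:hilbert}
For any population in $[0,1]^2$, any inclusion probabilities and any $L$-Lipschitz outcome, pivotal sampling in Hilbert order has $\Var(\hat\mu)\le5L^2/n^2$.
\end{proposition}

We can now give the full comparison. Let $V_n(d)$ be the supremum of $\Var(\hat\mu)$ over populations in $[0,1]^d$, inclusion probabilities with sum $n$, and $1$-Lipschitz outcomes. Let $V_n^*(d)$ be the same quantity when, for each population and set of inclusion probabilities, the design and unbiased estimator are chosen to minimize the largest variance.

\begin{theorem}
\label{thm:table}
For both LPM1 and LPM2, and $n\ge2$, the orders are as follows, up to constants that depend only on $d$:
\[
\begin{array}{l|ccc}
 & d=1 & d=2 & d\ge3\\ \hline
\text{local pivotal method, }V_n(d) & n^{-2} & n^{-2}\log n & n^{-1-2/d}\\
\text{best strategy, }V_n^*(d) & n^{-2} & n^{-2} & n^{-1-2/d}
\end{array}
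\]
\end{theorem}

\subsection{Consequences for variance estimation}

A common variance estimator for these designs is that of \citet{Grafstrom2014}. When distances have no ties it is
\[
\widehat V=\frac1{2n^2}\sum_{i\in\Samp}(f_i-f_{j(i)})^2,
\]
where $j(i)$ is the nearest other sampled unit to $i$. This estimator looks only at the finest scale, and so it misses the logarithm.

\begin{corollary}
\label{cor:estimator}
In the setting of Theorem~\ref{thm:plane}, $\widehat V\le4/n^2$ for every sample. Hence
\[
\frac{\E[\widehat V]}{\E[\Var(\hat\mu)]}\longrightarrow0
\qquad\text{as }\frac{n^2}{gN}\to\infty .
\]
\end{corollary}

\section{Discussion and Practical Implications}
\label{sec:discussion}

The local pivotal method gains much of what a good stratification gains, without being told what the strata should be. Its weakness is that it leaves undecided units behind, and these must later duel over long distances. In three or more dimensions the many short duels dominate the variance and the long ones do not affect the rate. In two dimensions the contributions of all scales are comparable, and they add up.

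Three suggestions follow. (1) For spreading a sample over several covariates, or under a general distance, the local method is a sound default. (2) For proportions in planar domains with regular boundaries, it matches the rate of stratified sampling. (3) For smooth planar outcomes, pivotal sampling in Hilbert order has the better guarantee, and the nearest-neighbor variance estimator should not be assumed conservative under the local method.

These conclusions have limits. The constants in our planar lower bounds are very small, so the results do not identify the sample size at which the logarithm begins to matter. If the outcome also contains unit-level noise, a term of order $1/n$ will eventually dominate under any of these designs. Finally, while Theorem~\ref{thm:table} settles the worst case, Theorem~\ref{thm:plane} does not cover every equal-probability population. It gives no lower bound for LPM1, for a fixed grid, when $n$ divides $N$, or when $N$ is of order $n^2$ or larger.

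\newpage
\section*{Appendix A: Bounds in general metric spaces}

\subsection*{The variance identity}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
Each $p_i$ is a bounded martingale, and there are at most $N$ duels. The martingale $\sum_if_ip_i$ starts at $n\mu$, ends at $n\hat\mu$, and has increments $\Delta_t(f_{I_t}-f_{J_t})$. Orthogonality of the increments gives the first identity.

Since $p_i$ ends in $\{0,1\}$, the expected sum of its squared increments is $\pi_i(1-\pi_i)$. Summing over $i$ counts each $\Delta_t^2$ twice, which gives the second identity.
\end{proof}

The same reasoning gives, for any set $A$,
\begin{equation}
\label{eq:mass}
\E\sum_t\Delta_t^2\,\one\{I_t\in A\}\le\sum_{i\in A}\pi_i .
\end{equation}

\subsection*{Upper bounds}

\begin{proof}[Proof of Lemma~\ref{lem:long}]
Fix a stratum of diameter at most $r$. Let $\tau$ be the first time at which at most one of its units is undecided. Before $\tau$, any initiator in the stratum has an undecided neighbor within distance $r$, so its duel has length at most $r$.

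If no unit of the stratum is undecided at $\tau$, the stratum initiates no more duels. Otherwise all its later duels involve its one undecided unit, whose value at $\tau$ is some $p$. Given the history up to $\tau$, the expected sum of that unit's later squared increments is $p(1-p)\le1/4$. Now sum over the $K(A,r)$ strata.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $D_t^2=\int_0^R2r\,\one\{D_t>r\}\,dr$. By Lemmas~\ref{lem:identity} and \ref{lem:long},
\[
n^2\Var(\hat\mu)\le L^2\,\E\sum_t\Delta_t^2D_t^2
\le L^2\int_0^R2r\min\Big\{\frac{K(r)}4,\frac n2\Big\}\,dr .
\]
This is \eqref{eq:upper}. For \eqref{eq:rates} with $d<2$, bound the minimum by $(R/r)^d$. For $d\ge2$, split the integral in \eqref{eq:upper} at $R(2n)^{-1/d}$. The lower part is at most $R^2(2n)^{1-2/d}/2$. The upper part is at most $(R^2/2)\log2n$ if $d=2$, and at most $R^2(2n)^{1-2/d}/(d-2)$ if $d>2$.
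\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:domain}]
Only duels with exactly one unit in $\Omega$ contribute to Lemma~\ref{lem:identity}. If such a duel has length at most $r$, its initiator is in $A_r$. By \eqref{eq:mass}, those of length at most $r_0$ contribute at most $Bnr_0=Bn^{1-1/d}$. By Lemma~\ref{lem:long}, those with length in $(r,2r]$ contribute at most $Br^{1-d}/4$. Summing over $r=r_0,2r_0,4r_0,\ldots$ up to $\sqrt d$ gives at most $Br_0^{1-d}/2=Bn^{1-1/d}/2$.
\end{proof}

\subsection*{The lower bound for all designs}

We use the bound of \citet{Godambe1965} in the form given by \citet[Theorem~1]{Aronow2026}. If $\tilde\mu$ is unbiased for all $y$ in the box $\prod_i[-b_i,b_i]$, then at some vertex of the box
\begin{equation}
\label{eq:GJ}
\Var(\tilde\mu)\ge\frac1{N^2}\sum_ib_i^2\,\frac{1-\pi_i}{\pi_i}.
\end{equation}
We recall their argument, which also allows $b_i=0$. Take $y_i=b_i\epsilon_i$ with independent fair signs. The variables $\epsilon_i\one\{i\in\Samp\}$ are orthogonal, with squared norms $\pi_i$. The estimator does not depend on unsampled outcomes, so unbiasedness gives $\E[N\tilde\mu\,\epsilon_i\one\{i\in\Samp\}]=\E[N\tilde\mu\,\epsilon_i]=b_i$. Bessel's inequality yields $\E(N\tilde\mu)^2\ge\sum_ib_i^2/\pi_i$. Subtracting $\E(N\mu)^2=\sum_ib_i^2$ proves \eqref{eq:GJ}.

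\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
For $1\le i\le2n$ put $r_i=\sup\{r\in(0,1):\bar K(r)\ge i+1\}$, with $\sup\emptyset=0$. Let the distance between distinct units $i$ and $j$ be $\max(r_i,r_j)$; this satisfies the triangle inequality. The number of units with $r_i>r$ is at most $\bar K(r)-1$, and the others form one stratum of diameter at most $r$. Hence $K(r)\le\bar K(r)$.

For almost every $r$, the number of units with $r_i>r$ equals $\min\{\bar K(r)-1,2n\}$, which is at least $\min\{\bar K(r),2n\}/2$. Therefore
\[
\sum_ir_i^2\ge\int_0^1r\min\{\bar K(r),2n\}\,dr .
\]
Every outcome with $|y_i|\le r_i/2$ is $1$-Lipschitz. Apply \eqref{eq:GJ} with $b_i=r_i/2$, $\pi_i=1/2$ and $N=2n$.
\end{proof}

\section*{Appendix B: LPM2 on a random planar population}

Here we prove Theorem~\ref{thm:plane}. The upper bound is \eqref{eq:rates} with $d=2$ and $R=2\sqrt2$. For the lower bound, expectations include the random locations, and $c,C$ are absolute constants that may change from line to line.

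The matrix $\E\sum_t\Delta_t^2(X_{I_t}-X_{J_t})(X_{I_t}-X_{J_t})^{\top}$ is invariant under the symmetries of the square, so it is a multiple of the identity. By Lemma~\ref{lem:identity},
\begin{equation}
\label{eq:target}
n^2\,\E[\Var(\hat\mu)]=\frac12\,\E\sum_t\Delta_t^2D_t^2 .
\end{equation}

\subsection*{Continuous time}

Give each unit an independent Poisson clock of rate one, and attach an independent uniform mark to each ring. When the clock of an undecided unit rings, it duels its nearest undecided neighbor, and the mark determines the result. That neighbor exists because $\sum_ip_i$ is an integer, and it is almost surely unique. The resulting sequence of duels is LPM2.

Let $U(s)$ be the set of units undecided at time $s$. Duels occur at rate $|U(s)|$ and each decides at least one unit. Hence
\begin{equation}
\label{eq:count}
\E[\text{number of duels after time }s]\le\E|U(s)|\le Ne^{-s}.
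\end{equation}

There are at most $g$ double decisions. To see this, put $\alpha=n/N$ and give each undecided unit a pool, which initially contains only that unit. When a duel leaves one unit undecided, that unit takes the union of the two pools. An undecided unit's value is then always $\alpha$ times the size of its pool, modulo one. A double decision retires two pools whose combined size is a positive multiple of $N/g$, and retired pools are disjoint.

\subsection*{Undecided units stay evenly spread}

Fix a disc $B(w,\rho)\subset[0,1]^2$, and put $\psi(x)=(1-|x-w|/\rho)_+$ and $\phi=\psi^2$.

\begin{blemma}
\label{lem:geometry}
Take a finite planar set with at least two points, and let $x^*$ be a nearest neighbor of $x$ in the set. With $S=\sum_x\phi(x)$,
\[
\sum_x|\phi(x)-\phi(x^*)|\le2\sqrt{38S}+38 .
\]
\end{blemma}

\begin{proof}
Put $e_x=|\psi(x)-\psi(x^*)|$. Since $|\phi(x)-\phi(x^*)|\le2\psi(x)e_x+e_x^2$, it suffices by Cauchy--Schwarz to show $\sum_xe_x^2\le38$.

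Let $r_x=\min(|x-x^*|,\rho)$, so that $e_x\le r_x/\rho$. The open discs $B(x,r_x/2)$ are disjoint. For points within $2\rho$ of $w$ they lie in $B(w,5\rho/2)$. Comparing areas, these points contribute at most $25$.

Any other point contributes at most one, and contributes only if $x^*\in B(w,\rho)$. Suppose two such points lie in one of $13$ equal sectors around $w$, at distances $a\ge b>2\rho$ from $w$. Since $\cos(2\pi/13)>7/8$, their squared distance is less than
\[
a^2+b^2-\tfrac74ab\le(a-b/2)^2<(a-\rho)^2 .
\]
But the farther point is at least $a-\rho$ from its nearest neighbor, a contradiction. So there are at most $13$ such points.
\end{proof}

Define $S(s)=\sum_{i\in U(s)}\phi(X_i)$ and $u(s)=Ne^{-s}\int\phi=(\pi/6)\rho^2Ne^{-s}$.

\begin{blemma}
\label{lem:density}
Let $G$ be the event that no unit in $B(w,\rho)$ takes part in a double decision. For every $s_0\ge0$,
\[
\Prob\Big(G\text{ holds and }\sup_{s\le s_0}\Big|\frac{S(s)}{u(s)}-1\Big|>\frac12\Big)\le Ce^{-c\,u(s_0)} .
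\]
\end{blemma}

\begin{proof}
By enlarging $C$ we may assume $u(s_0)\ge864^2$. At each duel record $\phi(X_k)$, where $k$ is the unit decided; in a double decision take $k$ to be the initiator. Let $Y(s)$ be the sum of the records up to time $s$. On $G$ we have $S(s)=S(0)-Y(s)$.

A duel initiated by $i$ decides $i$ or its nearest neighbor. The compensator of $Y$ therefore has a rate $\lambda(s)$ that is a sum, over $i\in U(s)$, of convex combinations of $\phi(X_i)$ and $\phi(X_i^*)$. By Lemma~\ref{lem:geometry}, $|\lambda-S|\le2\sqrt{38S}+38$.

Put $Z=S/u$. Since $u'=-u$, on $G$ we have
\begin{equation}
\label{eq:Z}
Z(s)=Z(0)+\int_0^s\frac{S-\lambda}{u}\,ds'-\xi(s),
\qquad \xi(s)=\int_0^s\frac{dY-\lambda\,ds'}{u},
\end{equation}
and $\xi$ is a martingale. Let $\sigma=\inf\{s:|Z(s)-1|>1/2\}$. Before $\sigma\wedge s_0$ we have $S\le3u/2$ and $u\ge1$. It follows that $|\lambda-S|\le54\sqrt u$ and $\lambda\le56u$. Up to that time, the first integral in \eqref{eq:Z} is at most $108/\sqrt{u(s_0)}\le1/8$ in absolute value. The jumps of $Y$ lie in $[0,1]$, so $\xi$ stopped at $\sigma\wedge s_0$ has jumps at most $1/u(s_0)$ in size and predictable variation at most $\int\lambda/u^2\le56/u(s_0)$.

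We use the inequality of \citet{Freedman1975} in continuous time \citep[see][]{vandeGeer1995}: a martingale started at zero, with jumps bounded by $b$ and predictable variation bounded by $V$, satisfies
\[
\Prob(\sup|\xi|\ge z)\le2\exp\{-z^2/(2V+2bz)\}.
\]
So the stopped martingale stays within $1/8$ of zero, except with probability $2e^{-cu(s_0)}$. Also, $S(0)$ is a sum of independent $[0,1]$ variables with mean $u(0)\ge u(s_0)$. Bernstein's inequality gives $|Z(0)-1|\le1/8$ with the same kind of exception. Outside these events, on $G$, we have $|Z-1|\le3/8$ on all of $[0,\sigma\wedge s_0]$. Right continuity then forces $\sigma>s_0$.
\end{proof}

\subsection*{The flow across a boundary is determined locally}

Let $m$ be a large absolute constant, to be chosen below. Fix a scale $\ell$ and a time $T$ with
\begin{equation}
\label{eq:range}
\frac{mN}{n^2}\le\ell^2\le\frac{2^{-10}}{g},\qquad Ne^{-T}\ell^2=m .
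\end{equation}
Note that $T\ge0$ and $\ell\le1/32$. Let $v$ be uniform on $[1/4,3/4]^2$, independently of everything else. Define a square, a frame around its boundary, and a larger square:
\begin{gather*}
Q=\{x:\|x-v\|_\infty\le\ell/2\},\qquad
F=\{x:\ell/4<\|x-v\|_\infty<3\ell/4\},\\
Q^+=\{x:\|x-v\|_\infty\le\ell\}.
\end{gather*}

Build a second population by keeping $X_i'=X_i$ when $X_i\in F$, and otherwise drawing $X_i'$ independently and uniformly from $[0,1]^2\setminus F$. Run the design on both populations with the same clocks and marks. Given $v$, each run has the law of the original process. Let $M(s)=\sum_{i:X_i\in Q}p_i(s)$, and let $M'(s)$ be the same total in the second run.

\begin{blemma}
\label{lem:local}
If $m$ is large enough, then whenever \eqref{eq:range} holds,
\[
\Prob\big(M(T)-M(0)\ne M'(T)-M'(0)\big)\le1/8 .
\]
\end{blemma}

The proof bounds the spread of disagreement by counting chains of clock rings, a familiar device for interacting particle systems \citep[see][]{Liggett1985}. Here the range of interaction is random and grows with time, so we work one time period at a time.

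\begin{proof}
For $j=0,1,\ldots,\lfloor T\rfloor$, let period $j$ be $(T-j-1,T-j]\cap[0,\infty)$. Put
\[
m_j=me^j,\qquad\rho_j=\ell\,m_j^{-3/8}.
\]
Take $m$ large enough that $4\rho_0<\ell/8$. Let $W_j$ be the set of points of the lattice $v+(\rho_j/2)\mathbb Z^2$ within $3\rho_j$ of $F$. Then $|W_j|\le Cm_j^{3/4}$, and the discs $B(w,\rho_j)$ with $w\in W_j$ lie in $Q^+$. Every point within $2\rho_j$ of $F$ is within $\rho_j/2$ of $W_j$.

\emph{Step 1: a good event.} In each run at most $2g$ units take part in a double decision, and each run by itself is independent of $v$. The probability that $Q^+$ contains such a unit in either run is at most $2\cdot2g\cdot4(2\ell)^2\le1/16$.

Apply Lemma~\ref{lem:density}, given $v$, to each run and each disc $B(w,\rho_j)$, with $s_0=T-j$. During period $j$ the function $u$ lies between $(\pi/6)m_j^{1/4}$ and $(e\pi/6)m_j^{1/4}$. Also $\phi\ge1/4$ on $B(w,\rho_j/2)$. So, except with probability
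\begin{equation}
\label{eq:fail}
\frac1{16}+C\sum_{j\ge0}m_j^{3/4}\exp(-cm_j^{1/4}),
\end{equation}
the following hold in both runs, throughout each period $j$ and for every $w\in W_j$:
\begin{itemize}
\item[(a)] $B(w,\rho_j)$ contains an undecided unit;
\item[(b)] $B(w,\rho_j/2)$ contains at most $9m_j^{1/4}$ undecided units.
\end{itemize}
Call this the good event.

\emph{Step 2: duels near the frame are short.} On the good event, a duel in period $j$ whose connecting segment meets $F$ has length at most $4\rho_j$. Suppose instead that its length is $D>4\rho_j$. The segment then contains a point $z$ that is within $2\rho_j$ of $F$ and at least $2\rho_j$ from both ends. By (a), some undecided unit is within $3\rho_j/2$ of $z$. That unit is not the initiator, and its distance from the initiator is at most $D-\rho_j/2$. This contradicts the choice of a nearest neighbor.

\emph{Step 3: tracking disagreement.} At time zero, call a unit \emph{affected} if it lies outside $F$. The \emph{participants} of a ring are the units that duel at that ring in at least one run. If any participant is affected, all participants become affected and remain so.

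Unaffected units have the same location and value in both runs. To check this by induction, consider a ring whose participants are all unaffected. The initiator is undecided in both runs. Its two opponents are also undecided in both runs, at the same locations, so they coincide by uniqueness of the nearest neighbor. The values and the mark agree, so the result of the duel agrees.

Define the \emph{depth} of a unit as its distance to the complement of $F$. It is the same in both runs. On the good event, the depths of two units that duel in period $j$ differ by at most $4\rho_j$: either both are zero, or Step 2 applies.

\emph{Step 4: disagreement moves slowly.} Let $\delta_j\ge0$ be the largest depth of an affected unit at the start of period $j$, taken as zero if there is none. Suppose that, on the good event, a unit $k_0$ of depth greater than $\delta_j+8q\rho_j$ becomes affected during that period, where $q$ is a positive integer.

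The ring that affected $k_0$ had an already affected participant $k_1$, whose depth is smaller by at most $8\rho_j$. Continuing backwards gives units $k_0,\ldots,k_{q-1}$ of depth greater than $\delta_j+8\rho_j$. They were first affected at $q$ distinct rings in the period. The initiators of these rings have positive depth, so they lie in $F$. Consecutive initiators are within $8\rho_j$ of each other, since both are within $4\rho_j$ of the same $k_i$.

Assign each unit in $F$ to a nearest point of $W_j$. The initiators give a sequence of $q$ lattice points with consecutive distances at most $9\rho_j$. There are at most $|W_j|\,37^{2q}$ such sequences.

For $w\in W_j$, count the rings of units that are assigned to $w$ and are undecided in at least one run. Count a ring only if, just before it, there are at most $\Lambda_j=18m_j^{1/4}$ such units. This counting process has predictable intensity at most $\Lambda_j$. By (b), it omits no such ring on the good event. For a fixed sequence of $q$ lattice points, repeated compensation shows that the expected number of time-ordered sequences of counted rings in the period is at most $\Lambda_j^q/q!$.

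Take $q=q_j=\lceil e^2\,37^2\Lambda_j\rceil$. Since $q!\ge(q/e)^q$, the probability that such a chain exists is at most $|W_j|e^{-q_j}$. The sum of these probabilities can be absorbed in the second term of \eqref{eq:fail}. Outside all the exceptional events, every unit affected by time $T$ has depth at most
\[
\sum_j8q_j\rho_j\le C\ell\sum_{j\ge0}m_j^{-1/8}\le C\ell\,m^{-1/8}.
\]
Choose $m$ so that this is at most $\ell/8$ and \eqref{eq:fail} is at most $1/8$.

\emph{Step 5: conclusion.} The totals $M$ and $M'$ change only at duels that cross the boundary of $Q$. That boundary is at distance at least $\ell/4$ from the complement of $F$. By Step 2, both units in such a duel, in either run and up to time $T$, have depth at least $\ell/4-4\rho_0>\ell/8$. They are therefore unaffected after the duel, so its ring had no affected participant. By Step 3, the same duel occurs with the same result in both runs.
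\end{proof}

\subsection*{Each scale contributes a constant}

Fix $m$ as in Lemma~\ref{lem:local}, and write $\langle z\rangle$ for the distance from $z$ to the nearest integer.

\begin{blemma}
\label{lem:residue}
Under \eqref{eq:range}, $\E\langle M(T)\rangle^2\ge1/160$.
\end{blemma}

\begin{proof}
The difference $M(0)-M'(0)$ is $\alpha$ times the difference between the two populations' counts in the core $Q\setminus F$. The core has area $\ell^2/4$ and the frame has area $2\ell^2$. A unit outside $F$ falls in the core with probability $\theta=(\ell^2/4)/(1-2\ell^2)\le1/2$, independently in the two populations. Using $\sin\pi\alpha\ge2\alpha$ for $\alpha\le1/2$,
\[
\E\cos2\pi\{M(0)-M'(0)\}=\big\{1-\ell^2(1-\theta)\sin^2\pi\alpha\big\}^N
\le e^{-2N\ell^2\alpha^2}\le e^{-2}.
\]
By Lemma~\ref{lem:local}, $\E\cos2\pi\{M(T)-M'(T)\}\le e^{-2}+1/4<1/2$. For all real $z,z'$,
\[
1-\cos2\pi(z-z')\le4\pi^2\big(\langle z\rangle^2+\langle z'\rangle^2\big).
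\]
Since $M(T)$ and $M'(T)$ have the same law, $\E\langle M(T)\rangle^2\ge1/(16\pi^2)\ge1/160$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:plane}]
Let $s_t$ be the time of duel $t$ in the first run. The process $M$ is a bounded martingale whose final value is an integer. By Lemma~\ref{lem:residue},
\[
\E\sum_{t:\,s_t>T}\Delta_t^2\,\one\{Q\text{ contains exactly one of }X_{I_t},X_{J_t}\}
=\E\{M(\infty)-M(T)\}^2\ge\frac1{160}.
\]
For two points at distance $D$, the centers $v$ for which $Q$ contains exactly one of them form a set of area at most $\min(3\ell D,2\ell^2)$. The center is independent of the run and has density at most $4$. Therefore
\[
\E\sum_{t:\,s_t>T}\Delta_t^2\min(12\ell D_t,\,8\ell^2)\ge\frac1{160}.
\]
Put $h=\log(2560m)$. By \eqref{eq:count} and $|\Delta_t|\le1$, the duels after time $T+h$ contribute at most $8me^{-h}=1/320$. Hence
\[
\E\sum_{t:\,T<s_t\le T+h}\Delta_t^2D_t\ge\frac1{3840\,\ell},
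\qquad\text{while}\qquad
\E\sum_{t:\,s_t>T}\Delta_t^2\le\frac m{\ell^2}.
\]
The Cauchy--Schwarz inequality now gives
\[
\E\sum_{t:\,T<s_t\le T+h}\Delta_t^2D_t^2\ge\frac1{3840^2\,m}.
\]
As $\ell$ ranges over \eqref{eq:range}, $T$ ranges over an interval of length $\log\{n^2/(2^{10}mgN)\}$. Choose values of $T$ in this interval at spacing $h$. Their time windows are disjoint, so the bounds add. When $n^2/(gN)\ge(2^{10}m)^2$, the total is at least $c\log\{n^2/(gN)\}$. Equation~\eqref{eq:target} completes the proof.
\end{proof}

\section*{Appendix C: Remaining derivations}

\subsection*{LPM1 on a grid}

\begin{proof}[Proof of Proposition~\ref{prop:lpm1}]
Let $k=\lfloor\sqrt n\rfloor$ and place $k^2$ units on a square grid of spacing $1/k$. Draw all but one of their inclusion probabilities independently and uniformly from $(0,1)$. Choose the last so that the sum is an integer. This is the uniform distribution on the subgroup of $(\mathbb R/\mathbb Z)^{k^2}$ with sum zero. The sum is at most $n$, and we add units with probability one to bring it to $n$. These never duel.

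\emph{The duels are fair.} Call a unit the survivor of a duel if it remains undecided, and say that the other unit is eliminated. We claim that, given the past pairs and survivors, the undecided values are uniform subject to having sum zero modulo one.

Suppose this holds and at least three units are undecided. The next pair is chosen from the locations alone, so its values $a,b$ are independent uniforms. Given all the other values, $(a,b)$ is exchangeable, and the rule for a duel is symmetric. Each unit therefore survives with probability $1/2$, independently of the other values and of $a+b$ modulo one. The survivor takes this last value, which proves the claim by induction.

For such a duel the conditional mean of $\Delta_t^2$ is $\E\min\{ab,(1-a)(1-b)\}=1/12$. In the final duel it is $\E[a(1-a)]=1/6$, and we name a survivor by a fair coin. Thus
\begin{equation}
\label{eq:fair}
\E\sum_t\Delta_t^2D_t^2\ge\frac1{12}\,\E\sum_tD_t^2 .
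\end{equation}

\emph{Many duels are long.} Under LPM1 the length of a duel is the nearest-neighbor distance of both its units. Successive duels of one unit therefore have nondecreasing lengths. Its opponents in duels with length in $[r,2r)$ are at least $r$ apart, because a later opponent was still undecided at the time of an earlier duel. Comparing areas shows that there are at most $25$ of them. From any point in the history, then, an undecided unit survives all its remaining duels with length in $[r,2r)$ with probability at least $2^{-25}$.

Place a token on a grid unit, and move it to the survivor whenever its holder is eliminated. By the last bound, the expected number of its moves with length in $[r,2r)$ is at most $2^{25}$. Summing over dyadic ranges, its moves shorter than $r$ have expected total length at most $2^{26}r$.

Let $\mathcal R_r$ be the set of grid units not eliminated in a duel shorter than $r$. Each token reaches $\mathcal R_r$ by moves shorter than $r$. By Markov's inequality, each grid unit is within $b=2^{27}r$ of $\mathcal R_r$ with probability at least $1/2$. For $r\ge1/k$, a disc of radius $b$ contains at most $9b^2k^2$ grid units. Hence $\E|\mathcal R_r|\ge1/(18b^2)=c_1r^{-2}$ for an absolute $c_1>0$.

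Exactly $|\mathcal R_r|-1$ duels have length at least $r$. It follows that
\[
\E\sum_tD_t^2\ge\int_{1/k}^12r\,(c_1r^{-2}-1)\,dr\ge2c_1\log k-1 .
\]
By \eqref{eq:fair}, for large $n$ some fixed inclusion probabilities give $\E\sum_t\Delta_t^2D_t^2\ge c\log n$. By Lemma~\ref{lem:identity}, this quantity is $n^2$ times the sum of the variances for the two coordinate functions. One of them accounts for at least half.
\end{proof}

\subsection*{Pivotal sampling in Hilbert order}

\begin{proof}[Proof of Proposition~\ref{prop:hilbert}]
Fix $s\in[0,1]$ and consider the units with $s_i\le s$. While two of them are undecided, every duel is between two of them, so their total value stays at its initial level. After that, at most one of them is undecided. The number of them in the sample thus takes at most two consecutive values, and its variance is at most $1/4$. Lemma~\ref{lem:identity}, applied with $f_i=\one\{s_i\le s\}$, gives
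\[
\E\sum_t\Delta_t^2\,\big|\one\{s_{I_t}\le s\}-\one\{s_{J_t}\le s\}\big|\le\frac14 .
\]
Integrating over $s$ gives $\E\sum_t\Delta_t^2|s_{I_t}-s_{J_t}|\le1/4$. For an $L$-Lipschitz outcome we have $(f_i-f_j)^2\le20L^2|s_i-s_j|$, so the result follows from Lemma~\ref{lem:identity}.
\end{proof}

\subsection*{The table of rates}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
Dividing $[0,1]^d$ into subcubes shows that $K(r)\le(R/r)^d$ for $r\le R=2\sqrt d$. So \eqref{eq:rates} gives the upper bounds on $V_n(d)$. Clearly $V_n^*(d)\le V_n(d)$, and Proposition~\ref{prop:hilbert} gives $V_n^*(2)\le5/n^2$.

For lower bounds on $V_n^*(d)$, take $N=2n$ and $\pi_i=1/2$. If $d\ge2$, place the units at mutual distances at least $b=c_dn^{-1/d}$. Every outcome with $|y_i|\le b/2$ is $1$-Lipschitz, so \eqref{eq:GJ} gives $V_n^*(d)\ge b^2/(8n)$. If $d=1$, place one unit at $1$ with outcome in $[-1,1]$, and the others at $0$ with outcome zero. Then \eqref{eq:GJ} gives $V_n^*(1)\ge1/(4n^2)$.

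It remains to bound $V_n(2)$ from below. For large $n$, use Proposition~\ref{prop:lpm1} for LPM1. For LPM2 use Theorem~\ref{thm:plane} with $N=2n+1$, so that $g=1$. The finitely many remaining $n$ are covered by $V_n(2)\ge V_n^*(2)>0$.
\end{proof}

\subsection*{The variance estimator}

\begin{proof}[Proof of Corollary~\ref{cor:estimator}]
Let $r_i=|X_i-X_{j(i)}|\le\sqrt2$ for $i\in\Samp$. The open discs $B(X_i,r_i/2)$ are disjoint and lie in a square of side $1+\sqrt2$. Hence $\sum_{i\in\Samp}r_i^2\le4(1+\sqrt2)^2/\pi<8$. The outcome is $1$-Lipschitz, so $\widehat V\le4/n^2$. The limit follows from Theorem~\ref{thm:plane}.
\end{proof}

\end{document}
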